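\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\dm}{\,dm}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hol}{Hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of polynomial approximation in Fock space]
{A short proof of polynomial approximation in Fock space
below the critical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a nonzero entire function of quadratic type less than
$\alpha/2$. Hou and Zhao recently proved that every entire multiple of $F$
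in the Fock space $\F_\alpha^2$ is a limit of polynomial multiples of $F$.
We give a short, self-contained proof of this theorem. It rests on the
Gaussian decay of a Cauchy transform, the maximum principle, and a
pointwise lower bound for one Laplacian. No lattice, exceptional set,
compactness argument or count of zeros is needed.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha>0$ and let $m$ be area measure on $\C$ divided by $\pi$.
The Fock space $\F_\alpha^2$ consists of the functions $f\in\Hol(\C)$ with
\[
 \|f\|_\alpha^2=\alpha\int_\C|f(z)|^2e^{-\alpha|z|^2}\dm(z)<\infty .
\]
A nonzero entire function $F$ whose polynomial multiples all lie in
$\F_\alpha^2$ gives rise to two subspaces,
\[
 [F]_\alpha=\overline{F\,\C[z]}^{\,\F_\alpha^2},\qquad
 \M_\alpha(F)=F\Hol(\C)\cap\F_\alpha^2 .
\]
Norm convergence implies locally uniform convergence, which preserves
divisibility by $F$. Hence $\M_\alpha(F)$ is closed and contains
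$[F]_\alpha$.

The question whether the two subspaces coincide goes back to Newman and
Shapiro \cite{NS}. In general they do not. Borichev \cite{Borichev} found
counterexamples in Fock-type spaces, and Belov and Borichev
\cite[Theorem~1.2]{BB} found one in the Fock space for which every
$e^{\lambda z}F$ belongs to the space, as the original problem requires.
Positive results involve the quadratic type
\[
 \tau_2(F)=\limsup_{|z|\to\infty}\frac{\log|F(z)|}{|z|^2},
\]
which is at most $\alpha/2$ for $F\in\F_\alpha^2$. Equality of the
subspaces was obtained in \cite[Theorem~1.5]{BB} when $\tau_2(F)$ is
small enough. Hou and Zhao \cite[Theorem~1.1]{HZ} then reached the optimal
range. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Hou and Zhao]\label{thm-main}
Let $F$ be a nonzero entire function with $\tau_2(F)<\alpha/2$. Then
\[
 [F]_\alpha=\M_\alpha(F).
\]
That is, for each entire $V$ with $FV\in\F_\alpha^2$ there are polynomials
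$p_n$ with $\|F(p_n-V)\|_\alpha\to0$.
\end{theorem}

The map $f\mapsto f(\cdot/\sqrt\alpha)$ is unitary from $\F_\alpha^2$ onto
$\F_1^2$. It respects both subspaces and divides the type by $\alpha$, so
we may take $\alpha=1$. The counterexample in \cite{BB} shows that the
strict inequality cannot be relaxed. We do not discuss the positive example
of critical type in \cite[Theorem~1.2]{HZ}.

Our starting point is that of \cite{BB,HZ}. We suppose that a unit vector
$g=FV$ is orthogonal to $[F]_1$, and form the Cauchy transforms $C$ of
$F\bar ge^{-|z|^2}$ and $A$ of $|g|^2e^{-|z|^2}$. The entire function
$S=VC-A$ is taken from \cite[Section~3]{HZ}, as is the plan of first
controlling $S$ and then deriving a contradiction. Hou and Zhao carry out
both steps with a second entire function, built from the Weierstrass sigma
function. They use results of \cite{BB} on thin sets, a small-value theorem
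proved by rescaling and Sobolev estimates, and a count of zeros near
translated lattices.

We replace all of this by two observations. First, $C$ decays like a
Gaussian. So $\log|V|$ is a harmonic majorant of a multiple of $|z|^2$ on
the set where $|S|$ is large, and the maximum principle shows that $S$ is
constant. This is done in Section~\ref{sec-comparison}. Second, the function
\[
 Q=|C|^2+|F|^2e^{-|z|^2}
\]
has an explicit lower bound for $\Delta\log Q$. When $S$ is constant, this
bound has vanishing averages over large disks, which is incompatible with
the Gaussian decay of $Q$. This is the content of Section~\ref{sec-proof}.
The use of $Q$ is the main new point. Earlier sources for the auxiliary
lemmas are indicated next to their statements, and each lemma is proved
here.

Throughout, $D_r=\{|z|<r\}$, so that $m(D_r)=r^2$. We write $J(v,r)$ for
the mean of $v$ over the circle $|z|=r$, and $\partial,\dbar$ for the
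Wirtinger derivatives, so that $\Delta=4\partial\dbar$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Growth estimates}

Every $f\in\F_1^2$ satisfies
\begin{equation}\label{eq-eval}
 |f(z)|\le\|f\|_1e^{|z|^2/2};
\end{equation}
see \cite[Chapter~2]{Zhu}. If $F$ is a nonzero entire function, then
$J(\log|F|,r)$ is finite and nondecreasing in $r>0$, by subharmonicity.
These two facts give the classical bound for a quotient
(compare \cite[Lemma~5.1]{BB}).

\begin{lemma}\label{lem-type}
Let $F\not\equiv0$ and $V$ be entire, with $F,FV\in\F_1^2$. Then
$\log^+|V(z)|\le K(1+|z|^2)$ on $\C$ for some $K>0$.
\end{lemma}

\begin{proof}
Off the zeros of $F$ we have
$\log^+|V|\le\log^+|FV|+\log^+|F|-\log|F|$. By the two facts above,
$J(\log^+|V|,r)\le r^2+K_0$ for $r\ge1$, with $K_0$ independent of $r$.
Take $r=2|z|+1$. The Poisson kernel of $D_r$ at $z$ is at most $3$, and
$\log^+|V|$ is nonnegative and subharmonic. Hence
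$\log^+|V(z)|\le3(r^2+K_0)$.
\end{proof}

\subsection{Cauchy transforms}

For a smooth, bounded function $\varphi\in L^1(m)$, put
\[
 T\varphi(z)=\int_\C\frac{\varphi(w)}{z-w}\dm(w).
\]
Splitting the integral at $|z-w|=1$ and using $\int_{D_1}|w|^{-1}\dm=2$,
we get
\begin{equation}\label{eq-bounded}
 |T\varphi|\le2\sup|\varphi|+\int_\C|\varphi|\dm .
\end{equation}
The function $T\varphi$ is smooth, and $\dbar T\varphi=\varphi$. For
compactly supported $\varphi$ this is \cite[Theorem~1.2.2]{Hormander}. The
general case follows by a cutoff, since $T\varphi$ is holomorphic off the
support of $\varphi$.

We need two estimates at infinity. The first is an integrated form of a
known asymptotic formula; see \cite[Lemma~3.2]{BB} and
\cite[Section~2]{ABBH}. Gaussian decay as in the second, with a loss in the
exponent, was proved by Rozenblum and Shirokov \cite{RS}. We obtain it by
the standard device of inserting a holomorphic weight in the kernel, as in
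\cite{BA}.

\begin{lemma}\label{lem-cauchy}
Let $\varphi\in L^1(m)$ be smooth and bounded.
\begin{enumerate}
\item[\rm(i)] If $\int\varphi\dm=1$, then
$\int_{D_R}|T\varphi(z)-1/z|\dm(z)=o(R)$ as $R\to\infty$.
\item[\rm(ii)] If $|\varphi(z)|\le Me^{-c|z|^2}$ with $c>0$, and
$\int p\varphi\dm=0$ for all $p\in\C[z]$, then
$|T\varphi(z)|\le M\sqrt{\pi/c}\,e^{-c|z|^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega(a)=\int_{D_1}|(\zeta-a)^{-1}-\zeta^{-1}|\dm(\zeta)$. This
function is bounded, and $\omega(a)\to0$ as $a\to0$ because translation is
continuous in $L^1_{\rm loc}$. Fubini's theorem and the substitution
$z=R\zeta$ give
\[
 \frac1R\int_{D_R}\Bigl|T\varphi(z)-\frac1z\Bigr|\dm(z)
 \le\int_\C|\varphi(w)|\,\omega(w/R)\dm(w).
\]
The right-hand side tends to zero by dominated convergence.

(ii) Fix $z$ and put $\lambda=2c\bar z$. The partial sums of the series
\[
 \frac{e^{\lambda(w-z)}-1}{w-z}
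 =\sum_{n\ge1}\frac{\lambda^n(w-z)^{n-1}}{n!}
\]
are polynomials in $w$, bounded by $|\lambda|e^{|\lambda||w-z|}$. By
dominated convergence, the sum has integral zero against $\varphi$.
Therefore
\[
 T\varphi(z)=\int_\C\frac{e^{\lambda(w-z)}}{z-w}\,\varphi(w)\dm(w).
\]
Since $|e^{\lambda(w-z)}|e^{-c|w|^2}=e^{-c|z|^2}e^{-c|w-z|^2}$ and
$\int_\C|\zeta|^{-1}e^{-c|\zeta|^2}\dm(\zeta)=\sqrt{\pi/c}$, the bound
follows.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{The auxiliary functions}\label{sec-setup}

Assume that Theorem~\ref{thm-main} is false for $\alpha=1$ and some $F$.
Then there are an entire function $V$ and a number $c>0$ such that
\begin{equation}\label{eq-defect}
 g=FV\in\F_1^2,\qquad \|g\|_1=1,\qquad g\perp[F]_1,\qquad
 \tau_2(F)<\tfrac12-c .
\end{equation}
Write $E(z)=e^{-|z|^2}$ and define the smooth functions
\[
 \mu=|g|^2E,\qquad A=T\mu,\qquad C=T(F\bar gE),\qquad Q=|C|^2+|F|^2E .
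\]
We have $\int\mu\dm=1$, and $0\le\mu\le1$ by \eqref{eq-eval}. Thus
$|A|\le3$ by \eqref{eq-bounded}.

Next, $|F\bar gE|\le|F|\sqrt E=O(e^{-c|z|^2})$. The condition
$g\perp[F]_1$ says that $\int pF\bar gE\dm=0$ for every polynomial $p$.
Lemma~\ref{lem-cauchy}(ii) therefore gives $Q=O(e^{-2c|z|^2})$. Replacing
$(F,V)$ by $(tF,V/t)$ with $t>0$ preserves \eqref{eq-defect} and multiplies
$Q$ by $t^2$. So we may assume that
\begin{equation}\label{eq-decay}
 Q(z)\le e^{-2c|z|^2},\qquad z\in\C .
\end{equation}

Finally, the function
\begin{equation}\label{eq-S}
 S=VC-A
\end{equation}
is entire, because $\dbar S=VF\bar gE-\mu=0$.
Proposition~\ref{prop-constant} will show that it is constant. The proof of
that proposition uses nothing from the rest of this section.

\subsection{A lower bound for the Laplacian}

Put $\rho=|F|^2E/Q$ where $Q>0$, and $\rho=0$ elsewhere. Then
$0\le\rho\le1$. The next estimate follows the pattern of the usual curvature
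inequality for a holomorphic section of a Hermitian bundle, here the pair
$(C,F)$. Its useful feature is that no derivative of $g$ appears.

\begin{proposition}\label{prop-laplacian}
For every $\varepsilon>0$,
\[
 \partial\dbar\log(Q+\varepsilon)\ge-\mu-\rho\qquad\text{on }\C .
\]
\end{proposition}

\begin{proof}
Set $h=F'-\bar zF$ and $G=h+gC$. Then $\partial(FE)=hE$ and $\dbar h=-F$.
Together with $\dbar C=F\bar gE$, this gives
\[
 \partial\bar C=\bar FgE,\qquad \dbar\partial C=\bar ghE,\qquad
 \dbar(\bar FE)=\bar hE,\qquad \dbar G=(\mu-1)F .
\]
Differentiating $Q=C\bar C+\bar F\cdot FE$, we obtain
\begin{align*}
 \partial Q&=\bar C\,\partial C+\bar FE\,G,\\
 \dbar\partial Q&=|\partial C|^2+\overline{gC}\,hE+\bar hGE+(\mu-1)|F|^2E .
\end{align*}
Put $N=|\partial C|^2+|G|^2E$. By the Cauchy--Schwarz inequality, the first
line gives $|\partial Q|^2\le QN$. Since
$\overline{gC}\,h+\bar hG=|G|^2-|gC|^2$, the second line reads
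\[
 \dbar\partial Q=N-\mu|C|^2+(\mu-1)|F|^2E .
\]
Consequently,
\[
 \partial\dbar\log(Q+\varepsilon)
 =\frac{\dbar\partial Q}{Q+\varepsilon}
  -\frac{|\partial Q|^2}{(Q+\varepsilon)^2}
 \ge\frac{\dbar\partial Q-N}{Q+\varepsilon}
 \ge-\frac{\mu|C|^2+|F|^2E}{Q+\varepsilon}
 \ge-\mu-\rho .\qedhere
\]
\end{proof}

\subsection{Circular means and the contradiction}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-constant}, $VC=s+A$ for some constant $s$. We first
deduce that
\begin{equation}\label{eq-small}
 n(R):=\int_{D_R}(\mu+\rho)\dm=o(R^2),\qquad R\to\infty .
\end{equation}
Since $|FV|\sqrt E=\sqrt\mu$ and $|C|\,|F|\sqrt E\le Q$, we have
$\rho|VC|\le\sqrt\mu$. Whether or not $s=0$, there is $r_0>0$ such that
$|s+1/z|\ge1/|z|$ for $|z|\ge r_0$. At such points,
\[
 \frac{\rho}{|z|}\le\rho\Bigl|s+\frac1z\Bigr|
 \le\rho|VC|+\Bigl|A-\frac1z\Bigr|
 \le\sqrt\mu+\Bigl|A-\frac1z\Bigr| .
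\]
Let $r_0\le r<R$. Integrate this inequality over $D_R\setminus D_r$ and
apply Cauchy--Schwarz to $\sqrt\mu$. This gives
\[
 \frac1{R^2}\int_{D_R}\rho\dm
 \le\frac{r^2}{R^2}+\Bigl(\int_{|z|\ge r}\mu\dm\Bigr)^{1/2}
   +\frac1R\int_{D_R}\Bigl|A-\frac1z\Bigr|\dm .
\]
Let $R\to\infty$, using Lemma~\ref{lem-cauchy}(i), and then let
$r\to\infty$. As $\int\mu\dm=1$, we obtain \eqref{eq-small}.

Now apply Green's formula to the smooth function $v=\log(Q+\varepsilon)$.
By Proposition~\ref{prop-laplacian},
\[
 r\frac d{dr}J(v,r)=2\int_{D_r}\partial\dbar v\dm\ge-2n(r).
\]
We have $J(v,1)\ge2J(\log|F|,1)-1$ because $Q\ge|F|^2E$. Also
$J(v,R)\le\log(e^{-2cR^2}+\varepsilon)$ by \eqref{eq-decay}. Dividing by
$r$, integrating from $1$ to $R$ and letting $\varepsilon\downarrow0$, we
find
\[
 cR^2\le\int_1^R\frac{n(r)}r\,dr+\frac12-J(\log|F|,1),\qquad R>1 .
\]
By \eqref{eq-small}, the right-hand side is $o(R^2)$. This contradicts
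$c>0$.
\end{proof}

\section{A Phragm\'en--Lindel\"of principle and constancy}
\label{sec-comparison}

\subsection{A Phragm\'en--Lindel\"of principle}

Principles of the following kind are known from the relation between
harmonic majorants and Brownian exit times \cite{Burkholder,Markowsky}.
The direct proof below borrows the induction in \cite[Lemma~4.1]{HZ}.
Because our functions are harmonic, each step needs only the ordinary
maximum principle.

\begin{lemma}\label{lem-PL}
Let $\Omega\subset\C$ be open, and let $u$ and $H$ be real functions,
continuous on $\overline\Omega$ and harmonic in $\Omega$. Suppose that
$u\le0$ on $\partial\Omega$ and that, for some $c,K>0$,
\[
 u(z)\le K(1+|z|^2),\qquad H(z)\ge c|z|^2,\qquad z\in\overline\Omega .
\]
Then $u\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $\eta=c/(2K)$. We claim that
\begin{equation}\label{eq-induction}
 k\eta\,u(z)\le H(z)-c|z|^2,\qquad z\in\overline\Omega,\quad k=0,1,2,\ldots
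\end{equation}
For $k=0$ this is a hypothesis. Suppose it holds for $k$, fix
$a\in\overline\Omega$, and set
\[
 \phi(z)=(k+1)\eta\,u(z)-H(z)+c|z|^2-c|z-a|^2 .
\]
This function is harmonic in $\Omega$, since $|z|^2-|z-a|^2$ is affine. By
the induction hypothesis, $\phi\le\eta u-c|z-a|^2$ on $\overline\Omega$.
Hence $\phi\le0$ on $\partial\Omega$. Also $\phi\le0$ for large $|z|$,
because $\eta u\le\frac c2(1+|z|^2)$. The maximum principle in
$\Omega\cap D_R$, for large $R$, gives $\phi(a)\le0$. This is
\eqref{eq-induction} for $k+1$ at the point $a$, and the claim follows.
Divide \eqref{eq-induction} by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Constancy}

\begin{proposition}\label{prop-constant}
In the setting of Section~\ref{sec-setup}, the entire function $S$ in
\eqref{eq-S} is constant.
\end{proposition}

\begin{proof}
Let $\Omega=\{|S|>4\}$. Recall that $|A|\le3$, and that
$|C|\le e^{-c|z|^2}$ by \eqref{eq-decay}. On $\overline\Omega$ we have
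$|VC|=|S+A|\ge1$, and so
\[
 |V|\ge e^{c|z|^2}\ge1,\qquad |S|\le|V|+3\le4|V| .
\]
Thus $u=\log(|S|/4)$ and $H=\log|V|$ are harmonic near $\overline\Omega$.
On $\overline\Omega$ they satisfy $H\ge c|z|^2$ and, by
Lemma~\ref{lem-type}, $u\le H\le K(1+|z|^2)$. Moreover $u=0$ on
$\partial\Omega$. Lemma~\ref{lem-PL} gives $u\le0$ in $\Omega$, whereas
$u>0$ there by definition. So $\Omega$ is empty, and $S$ is constant by
Liouville's theorem.
\end{proof}

\medskip
\noindent\textbf{AI Disclosure.}\enspace
The proof and the text of this note were produced by an
artificial-intelligence system.

\end{document}
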